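\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\dimv}{\underline{\dim}\,}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title[Generalized associahedra and oriented cycles]{Generalized associahedra for quivers with oriented cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the fan of signed dimension vectors of Marsh, Reineke and Zelevinsky to a class of quivers containing all acyclic quivers, all quivers of finite cluster type and all dimer trees. This proves the denominator conjecture for these initial quivers. We then show that the complete fans obtained in finite type need not be polytopal: there are counterexamples of type $D_n$ for every $n\ge16$.
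\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The purpose of this paper is to carry the main theorem of \cite{MRZ} over to quivers with oriented cycles. That theorem concerns a Dynkin quiver $\Gamma$. It says that the signed dimension vectors of compatible indecomposable decorated representations span the cones of a smooth complete simplicial fan $\Delta_\Gamma$. For an alternating orientation, $\Delta_\Gamma$ is the normal fan of a generalized associahedron \cite{CFZ}. Decorated representations and their compatibility have since been defined for all quivers with potential \cite{DWZ1,DWZ2}, so two questions make sense in general.

\begin{enumerate}
\item Do the signed dimension vectors still give a simplicial fan? This is the counterpart for representations of the \emph{denominator conjecture} \cite[Conjecture 7.6]{FZ}, which predicts that different cluster monomials have different denominator vectors.
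\item If $\Gamma$ is of finite cluster type, is this fan \emph{polytopal}, that is, the normal fan of a polytope?
\end{enumerate}

The denominator conjecture holds for acyclic initial quivers \cite{CK,RS} and for many triangulated surfaces (see \cite{Y}). C.~Fu and S.~Geng \cite{FG} proved it in finite type, using polygon models for the classical types and a computer for the exceptional ones. It is false in general, by an example of J.~Fei reported in \cite{FG,Y}. The answer to (2) is positive for all seeds of type $A$ by F.~Santos \cite[Section 5]{CSZ}, and of types $B$ and $C$ by T.~Manneville and V.~Pilaud \cite{MP}. The fans of $g$-vectors are polytopal for every seed of finite type \cite{HPS}. To our knowledge, (2) has remained open in types $D$ and $E$.

We answer (1) positively for \emph{polygonal} quivers (Theorem~\ref{th:fan}), and deduce the denominator conjecture for them (Corollary~\ref{cor:den}). In such a quiver the oriented cycles are organized into dissected polygons, called blocks. The class contains the acyclic quivers and the quivers of finite type, so we obtain a common generalization of these two cases, proved without a computer. It also contains many other quivers of infinite type, for instance all ladders of oriented squares. In a polygonal quiver an arrow lies on at most two oriented chordless cycles, and Example~\ref{ex:three} shows that three cannot be allowed.

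The proof inverts the passage from $g$-vectors to dimension vectors explicitly. The inverse is given by a system of piecewise-linear equations with one unknown for each cell and each diagonal of a block. We solve this system in Section~\ref{sec:bal}.

We conclude with question (2), whose answer turns out to be negative. Polytopality depends only on the blocks (Proposition~\ref{pr:blocks}). A block of type $A$ or $D$ is a cycle with triangles attached to some of its arrows, and the obstruction comes from the vertices of the cycle that lie between two triangles. Four such vertices are always harmless, while five destroy polytopality on every cycle of length at least $60$ (Theorem~\ref{th:crown}). A cycle of length $8$ with eight triangles gives a counterexample of type $D_{16}$. These results settle (2) for all simply-laced seeds of finite type, apart from those containing one of finitely many blocks. We do not treat the remaining blocks; they are described at the end of the paper.

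\section{Polygonal quivers}\label{sec:poly}

Quivers are finite and have no loops or $2$-cycles. The vertex set is $I$, the ground field is $\mathbb C$, and $[t]_+=\max(t,0)$.

\begin{definition}
A \emph{dimer tree} (see \cite{SS}) consists of the sides of a convex polygon and some non-crossing diagonals, oriented so that every cell is an oriented cycle. Given any quiver, delete the arrows lying on no oriented cycle. The $2$-connected components of what remains, isolated vertices excepted, are its \emph{blocks}. A quiver is \emph{polygonal} if all its blocks are dimer trees.
\end{definition}

The chordless cycles of a dimer tree are its cells, so full subquivers of polygonal quivers are polygonal. A quiver of \emph{finite type}, that is, mutation equivalent to a Dynkin quiver, is polygonal. Indeed, it has no multiple arrows, its chordless cycles are oriented, and each arrow lies on at most two of them \cite{BMR1}. Moreover, a $2$-connected graph whose chordless cycles can all be oriented is built by successively gluing cycles along single edges \cite[Theorem 1]{Sp}.

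Let $\Gamma$ be polygonal. Let $W$ be the sum of its cells, with opposite signs for cells sharing a diagonal, and let $A$ be the path algebra modulo the cyclic derivatives of $W$. Thus the path completing a side to a cell is zero in $A$, and the two paths completing a diagonal to a cell are equal. We write $P_i$ for the projective module spanned by the paths starting at $i$.

Our inductions use the following operation, a variant of the shortening of paths in \cite{BMR1}. A dimer tree $\Gamma$ with more than one cell has at least two \emph{leaves}, that is, cells with only one diagonal. Let
\[
L:\quad a\xrightarrow{\ \epsilon\ }b\to e_1\to\dots\to e_l\to a
\]
be a leaf with diagonal $\epsilon$. Let $C$ be the other cell at $\epsilon$, and let $w$ be the path from $b$ to $a$ in $C$. Deleting the $e_j$ gives a quiver $\Gamma^\circ$. Replacing $\epsilon$ in $\Gamma^\circ$ by a path $a\to v\to b$ gives a dimer tree $\Gamma'$ with one cell fewer than $\Gamma$. Primes refer to $\Gamma'$. Let $A^\circ$ be the path algebra of $\Gamma^\circ$ modulo the derivatives $\partial_\eta W$ for the arrows $\eta\ne\epsilon$ of $\Gamma^\circ$, and the two closed paths $\epsilon w$ and $w\epsilon$.

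\begin{lemma}\label{le:proj}
Let $N$ be the projective $A^\circ$-module at a vertex $i$. Then $P_i$ is obtained from $N$ by placing $N_b$ at $e_1,\dots,e_{l-1}$ and $N_b/\epsilon N_a$ at $e_l$, while $P'_i$ is obtained by placing $N_a/wN_b$ at $v$. The new arrows act by identities, projections, and the maps induced by $w$ and $\epsilon$.
\end{lemma}

\begin{proof}
Every module $X$ over $A$ or $A'$ restricts to an $A^\circ$-module; in the second case $\epsilon$ acts through $v$. Since $\epsilon w$ and $w\epsilon$ vanish on $N$, the two recipes define modules over $A$ and $A'$. A morphism from $N$ to the restriction of $X$ extends uniquely to them, because the path $a\to b\to\dots\to e_l$ is zero in $A$, and $w$ followed by $a\to v$ is zero in $A'$. So both modules represent the functor $X\mapsto X_i$.
\end{proof}

\begin{corollary}\label{cor:cycles}
For a polygonal quiver, every closed path of positive length is zero in $A$.
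\end{corollary}

\begin{proof}
Such a path contains a closed path inside one block, so we may assume that $\Gamma$ is a dimer tree. We need $\dim(P_i)_i=1$. This is clear for a single cell. Otherwise choose a leaf with $i\notin\{e_j\}$. Then $(P_i)_i\cong(P'_i)_i$, and we use induction.
\end{proof}

Hence $A$ is finite-dimensional and equals the Jacobian algebra of $W$. The potential $W$ is rigid, and therefore nondegenerate \cite[Section 8]{DWZ1}. For $\theta\in\RR^I$, define $\Phi(\theta)\in\RR^I_{\ge0}$ by
\[
\Phi_i(\theta)=\max\{\theta\cdot\dimv X : X\text{ is a quotient of }P_i\}.
\]
These are tropical $F$-polynomials, as studied in \cite{BKT,Fei}.

\begin{lemma}\label{le:lower}
If $\Phi_u(\theta)=0$, then decreasing $\theta_u$ does not change $\Phi(\theta)$.
\end{lemma}

\begin{proof}
The submodule $Y\subset X$ generated by $X_u$ is filtered by quotients of $P_u$, so $\theta\cdot\dimv Y\le0$. Thus each maximum is attained by a quotient vanishing at $u$.
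\end{proof}

\begin{lemma}\label{le:leaf}
In the situation of Lemma~\ref{le:proj}, put $\sigma_j=\theta_{e_1}+\dots+\theta_{e_j}$, $G=\max_{0\le j<l}\sigma_j$ and $K=\max(G,\sigma_l)$. Define $\theta'$ by
\[
\theta'_a=\theta_a+\sigma_l-K,\qquad \theta'_b=\theta_b+K,\qquad \theta'_v=G-\sigma_l,
\]
leaving the other coordinates unchanged. Then $\Phi_i(\theta)=\Phi'_i(\theta')$ for all $i\notin\{e_j\}$.
\end{lemma}

\begin{proof}
Fix a quotient $X$ of $N$, with dimensions $x_a,x_b$ at $a,b$, on which $\epsilon$ and $w$ have ranks $r$ and $n$. The quotients of $P_i$ restricting to $X$ correspond to the flags $Y_1\subset\dots\subset Y_l\subset X_b$ with $\operatorname{im}\epsilon\subset Y_l\subset\ker w$. So the largest possible contribution of the $e_j$ is
\[
rG+n\sigma_l+(x_b-r-n)K.
\]
In a quotient of $P'_i$ restricting to $X$, the dimension at $v$ ranges from $r$ to $x_a-n$. So the largest contribution of $v$ is $r(G-\sigma_l)+(x_a-r-n)(K-\sigma_l)$. Adding $(\theta'_a-\theta_a)x_a+(\theta'_b-\theta_b)x_b$ to this gives the displayed number.
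\end{proof}

\section{Decorated representations}\label{sec:dec}

Let $\Gamma$ be polygonal, and let $M$ be an $A$-module of dimension vector $d$. The second cyclic derivatives of $W$ define maps
$\gamma_i(M):\bigoplus_{i\to j}M_j\to\bigoplus_{j\to i}M_j$, where the sums run over arrows. Let $\rho_i(M)$ be the rank of $\gamma_i(M)$. The \emph{weight} $\theta(M)$, which is minus the $g$-vector of \cite{DWZ2}, is given by
\begin{equation}\label{eq:weight}
\theta_i=d_i-\sum_{i\to j}d_j+\rho_i.
\end{equation}
By \cite[Section 10]{DWZ2}, we have
\[
E(N,M):=\dim\Hom(N,M)-\theta(M)\cdot\dimv N=\dim\Hom(\tau^{-1}M,N).
\]
We call $M$ \emph{rigid} if $E(M,M)=0$. If $M$ is supported on a full subquiver, then $E(M,M)$ can be computed on that subquiver.

A \emph{decorated representation} is a pair $(M,V)$, where $V$ is a finite-dimensional $I$-graded vector space. Its \emph{signed dimension vector} is $\dimv M-\dimv V$, and its weight is $\theta(M)-\dimv V$. It is \emph{rigid} if $M$ is rigid and $M$ and $V$ have disjoint supports. A set of indecomposable decorated representations is \emph{compatible} if its direct sum is rigid, and a \emph{cluster} is a maximal compatible set. For a Dynkin quiver these are the notions of \cite{MRZ}. We use three known facts.

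\begin{itemize}
\item[(F1)] A rigid decorated representation is determined by its weight, and every cluster has $|I|$ elements \cite{AIR}.
\item[(F2)] Every cluster monomial for the initial quiver $\Gamma$ is equal to
\[
\sum_{e}\chi(\mathrm{Gr}_e(M))\prod_i x_i^{\dim V_i-\theta_i(M)-\delta_i(e)},\qquad \delta_i(e)=\sum_{i\to j}e_j-\sum_{j\to i}e_j,
\]
for a rigid $(M,V)$ whose weight is minus its $g$-vector \cite{DWZ2}. Here $\mathrm{Gr}_e(M)$ is the variety of submodules of dimension vector $e$. These Euler characteristics are nonnegative \cite{LS}.
\item[(F3)] In finite type, the $g$-vectors of the clusters of the cluster algebra span a smooth complete polytopal fan (see \cite{HPS}).
\end{itemize}
In particular, in finite type the rigid decorated representations correspond bijectively to the cluster monomials.

The next lemma is a known property of tropical $F$-polynomials \cite{Fei}.

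\begin{lemma}\label{le:phi}
If $M$ is rigid, then $\Phi(\theta(M))=\dimv M$.
\end{lemma}

\begin{proof}
For a quotient $X$ of $P_i$ we have $\theta(M)\cdot\dimv X\le\dim\Hom(X,M)\le d_i$. Both inequalities are equalities for the image of the universal map $P_i\to M^{d_i}$, since $\Hom(\tau^{-1}M,-)$ vanishes on submodules of $M^{d_i}$.
\end{proof}

\begin{lemma}\label{le:restrict}
We have $\rho(M)=\sum_B\rho(M|_B)$, where $B$ runs over the blocks. If $M$ is rigid, then so is every $M|_B$.
\end{lemma}

\begin{proof}
The map $\gamma_i(M)$ is the direct sum of the maps $\gamma_i(M|_B)$ and a zero map, which gives the first claim. Put $E_B=E(M|_B,M|_B)\ge0$. In $\prod_i\operatorname{End}(M_i)$, commuting with the arrows of $B$ defines a subspace of codimension
\[
\sum_{i\to j\text{ in }B}d_id_j-d\cdot\rho(M|_B)-E_B.
\]
Commuting with any other arrow $i\to j$ imposes at most $d_id_j$ conditions. Adding the codimensions gives $E(M,M)\ge\sum_BE_B$.
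\end{proof}

\section{Balances}\label{sec:bal}

In this section $\Gamma$ is a dimer tree and $d\in\RR^I_{\ge0}$.

\begin{definition}
A \emph{balance} for $d$ consists of numbers $R_C\ge0$ for the cells and $n_\epsilon\ge0$ for the diagonals, subject to the following conditions, in which $m_{C,i}=[R_C-d_i]_+$.
\begin{itemize}
\item[(B1)] For each cell, $R_C=\sum_{i\in C}m_{C,i}+\sum_{\epsilon\in C}n_\epsilon$.
\item[(B2)] If a diagonal $\epsilon$ with endpoints $a,b$ separates $C$ from $C'$, then $R_C+R_{C'}\le d_a+d_b$. We call $\epsilon$ \emph{tight} if equality holds, and we require this whenever $n_\epsilon>0$.
\item[(B3)] Each cell $C$ has a tight diagonal or a vertex with $d_i\le R_C$.
\end{itemize}
Its \emph{weight} is given by \eqref{eq:weight} with $\rho_i=\sum_{C\ni i}m_{C,i}+\sum_{\epsilon\ni i}n_\epsilon$.
\end{definition}

For a diagonal $\epsilon$ with endpoints $a,b$, put
\[
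\mu_\epsilon(t)=t-[t-d_a]_+-[t-d_b]_+=\min(t,\,d_a+d_b-t,\,d_a,\,d_b).
\]
If $\epsilon$ belongs to $C$, then (B1) gives
\begin{equation}\label{eq:x}
x_{C,\epsilon}:=\mu_\epsilon(R_C)-n_\epsilon=\sum_{i\in C,\ i\ne a,b}m_{C,i}+\sum_{\eta\in C,\ \eta\ne\epsilon}n_\eta\ \ge0 .
\end{equation}
If $\epsilon$ is tight, this number is the same for both cells at $\epsilon$, and we write $x_\epsilon$.

\begin{lemma}\label{le:deg}
Suppose that $\epsilon$ is tight and $x_\epsilon=0$. Then the two cells $C,C'$ at $\epsilon$, together with their diagonals, contribute $d_b$ to $\rho_a$, $d_a$ to $\rho_b$, and nothing else. Any other cell $C''$ sharing a tight diagonal with one of them has a vertex with $d_i\le R_{C''}$.
\end{lemma}

\begin{proof}
By \eqref{eq:x}, only $a$ and $b$ receive contributions. The contribution to $\rho_a$ is $[R_C-d_a]_++[d_b-R_C]_++\mu_\epsilon(R_C)=d_b$, and similarly for $b$. Suppose that $C''$ meets $C$ in a tight diagonal with endpoints $u,u'$, where $u\ne a,b$. Then $d_u\ge R_C$, so $R_{C''}=d_u+d_{u'}-R_C\ge d_{u'}$.
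\end{proof}

\begin{proposition}\label{pr:verify}
If $\theta$ is the weight of a balance for $d$, then $\Phi(\theta)=d$.
\end{proposition}

\begin{proof}
Suppose first that $\Gamma$ is a single cell, with arrows $j\to j+1$ for $j\in\ZZ/k\ZZ$. We omit the cell from the notation. The quotients of $P_i$ are uniserial of length $r\in\{0,\dots,k-1\}$. By (B1), the value of $\theta$ on such a quotient is
\begin{equation}\label{eq:cell}
d_i-[d_{i+r}-R]_+-\sum_{r<j<k}m_{i+j}.
\end{equation}
This is at most $d_i$. Equality holds for the largest $r$ with $d_{i+r}\le R$, which exists by (B3).

In general we use induction on the number of cells. Take a leaf $L$ as in Section~\ref{sec:poly}. As there are two leaves, it suffices to prove $\Phi_i(\theta)=d_i$ for all $i\notin\{e_j\}$. Put $D=d_a+d_b$ and $d_*=\min_jd_{e_j}$.

We may assume that $R_L\ge\min(d_*,D)$. Indeed, otherwise $x_{L,\epsilon}=0$, and we can increase $R_L$ up to this bound as follows. If $\epsilon$ is not tight, then $\mu_\epsilon(R_L)=0$, and (B3) forces $\min(d_a,d_b)=0$. Increasing $R_L$ then preserves (B1)--(B3) until $\epsilon$ becomes tight. It only raises the weight at a vertex $a$ or $b$ of dimension zero, which is harmless by Lemma~\ref{le:lower}. If $\epsilon$ is tight, we increase $R_L$, decrease $R_C$ by the same amount, and keep $n_\epsilon=\mu_\epsilon(R_L)$. By Lemma~\ref{le:deg}, this gives a balance of the same weight.

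Write $x=x_{L,\epsilon}$. In the notation of Lemma~\ref{le:leaf}, we have $\sigma_l=d_{e_1}+x-d_a$ and
\[
\sigma_{j-1}=d_{e_1}+x-\max(d_{e_j},R_L)-\sum_{r>j}m_{L,e_r}\qquad(1\le j\le l).
\]
Hence $G=d_{e_1}+x-\max(d_*,R_L)$. By our assumption on $R_L$,
\[
K=d_{e_1}+x-\min(R_L,d_a)=d_{e_1}-m_{L,b}-n_\epsilon .
\]
Put $d'_v=D-R_L-n_\epsilon$, which is nonnegative by \eqref{eq:x}, and keep all the other numbers. By (B2) we have $[R_C-d'_v]_+=n_\epsilon$, and $d'_v\le R_C$ if $\epsilon$ is tight. So we obtain a balance on $\Gamma'$. The formulas above give
\begin{gather*}
\theta'_b=\theta_b+d_{e_1}-m_{L,b}-n_\epsilon,\qquad
\theta'_a=\theta_a+d_b-d'_v-m_{L,a}-n_\epsilon,\\
\theta'_v=d_a-\max(d_*,R_L).
\end{gather*}
The new balance has weight $\theta'_b$ at $b$, weight $\theta'_a$ at $a$, and weight $d_a-R_L$ at $v$. The last number equals $\theta'_v$ unless $R_L=D<d_*$, in which case it exceeds $\theta'_v$ and $d'_v=0$. By induction and Lemma~\ref{le:lower}, we get $\Phi'(\theta')=d'$. Lemma~\ref{le:leaf} completes the proof.
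\end{proof}

\begin{proposition}\label{pr:unique}
If all $d_i$ are positive, then any two balances for $d$ have the same weight.
\end{proposition}

\begin{proof}
Again we use induction on the number of cells. If the numbers $R_C$ agree, then so do the $n_\epsilon$, as one sees by applying (B1) from the leaves inwards. Otherwise let $\delta>0$ be the largest difference between the two values of an $R_C$, and call the cells attaining it \emph{extreme}. For an extreme cell $C$, the balance with the larger $R_C$ is \emph{upper} and the other is \emph{lower}. Once $C$ is fixed, we mark the two by superscripts $+$ and $-$, and write $\Delta$ for upper minus lower.

Let a diagonal of an extreme cell $C$ be tight in its lower balance. By (B2) and the maximality of $\delta$, it is tight in both balances, and the neighboring cell is extreme, with upper and lower interchanged. Call such a diagonal a \emph{link}. The other diagonals of $C$ have $n^-=0$. Let $\mathcal K$ be a connected component of the forest of extreme cells and links.

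Suppose that $\mathcal K$ is a single cell $C$. Then $R_C^-=\sum_im^-_{C,i}$, and $R_C^->0$ by (B3). Since $d>0$, at least two terms of this sum are positive. So $R_C^+\ge\sum_im^+_{C,i}\ge R_C^-+2\delta$, a contradiction. Thus $\mathcal K$ contains a link.

For a link $\epsilon$ of $C\in\mathcal K$, with endpoints $a,b$, let $\lambda_\epsilon$ and $\nu_\epsilon$ be the lengths of the parts of the interval $[R_C^-,R_C^+]$ lying below $\min(d_a,d_b)$ and above $\max(d_a,d_b)$, respectively. Then $\Delta\mu_\epsilon(R_C)=\lambda_\epsilon-\nu_\epsilon$. Passing to the other cell at $\epsilon$ interchanges $\lambda_\epsilon$ and $\nu_\epsilon$. We claim that
\begin{equation}\label{eq:claim}
x_\epsilon^->0\quad\Longrightarrow\quad\Delta x_\epsilon\ge\lambda_\epsilon .
\end{equation}
We prove this by induction on the number of cells of $\mathcal K$ on the same side of $\epsilon$ as $C$.

Suppose first that another link $\eta$ of $C$ has $x_\eta^+=0$. By \eqref{eq:x}, we have $n^+_\epsilon=0$, and some endpoint of $\epsilon$ has dimension at least $R_C^+$. Hence $\nu_\epsilon=0$ and $\Delta x_\epsilon=\lambda_\epsilon+n^-_\epsilon\ge\lambda_\epsilon$.

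Suppose next that all other links $\eta$ of $C$ have $x^+_\eta>0$. The claim for the cell beyond $\eta$ gives $-\Delta x_\eta\ge\nu_\eta$, so $\Delta n_\eta\ge\lambda_\eta$. Thus every term on the right of \eqref{eq:x} has $\Delta\ge0$. Since $x^-_\epsilon>0$, there are two possibilities. If $m^-_{C,i}>0$ for some $i\ne a,b$, then $\Delta x_\epsilon\ge\delta\ge\lambda_\epsilon$. Otherwise $C$ has another link $\eta$. A number below $d_a$ and $d_b$ is either below the dimensions of both endpoints of $\eta$, or at least $d_u$ for an endpoint $u\ne a,b$ of $\eta$. Summing over these $u$, we get $\lambda_\epsilon\le\lambda_\eta+\sum_u\Delta m_{C,u}\le\Delta x_\epsilon$. This proves \eqref{eq:claim}.

In particular, $\Delta x_\epsilon\ge0$ holds for both cells at any link, so $x_\epsilon$ is the same in the two balances. Now let $C$ be a cell of $\mathcal K$ with only one link $\epsilon$. If $x_\epsilon>0$, then $m^-_{C,i}>0$ for some $i\ne a,b$, and $\Delta x_\epsilon\ge\delta$, which is impossible. So $x_\epsilon=0$ in both balances. By Lemma~\ref{le:deg}, the two cells at $\epsilon$ contribute equally to both weights, and deleting them leaves balances on smaller dimer trees. The induction hypothesis applies to these.
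\end{proof}

\begin{proposition}\label{pr:bij}
Every $d\in\RR^I_{>0}$ has exactly one preimage under $\Phi$. It is the weight of a balance whose numbers $R_C$ maximize
\[
f(R)=\sum_C\Bigl(R_C^2-\sum_{i\in C}[R_C-d_i]_+^2\Bigr)
\]
subject to $R_C\ge0$ and the inequalities in \textup{(B2)}.
\end{proposition}

\begin{proof}
The function $f$ is continuously differentiable. It tends to $-\infty$ at infinity, since cells have at least three vertices. At a maximum, Lagrange multipliers give $n_\epsilon\ge0$ satisfying (B2), and (B1) for every cell with $R_C>0$. Suppose that $R_C=0$. Then $C$ has a tight diagonal, since otherwise increasing $R_C$ would increase $f$. Across any tight diagonal $\epsilon$ of $C$ we have $R_{C'}=d_a+d_b>0$, so $n_\epsilon=0$ by \eqref{eq:x}. Thus (B1) and (B3) hold for $C$. When $R_C>0$, condition (B3) follows from (B1) and (B2). So we have a balance.

Let $s(d)$ be its weight. By (B1), balances are bounded in terms of $d$, and (B1)--(B3) are closed conditions. Hence $s$ is continuous by Proposition~\ref{pr:unique}. By Proposition~\ref{pr:verify}, it is a section of $\Phi$ with values in $U=\Phi^{-1}(\RR^I_{>0})$. Its image is open by invariance of domain, and closed in $U$ because it is the fixed point set of $s\circ\Phi$. Finally, $U$ is connected: it contains $\RR^I_{>0}$ and is stable under adding positive vectors. So $s$ maps onto $U$.
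\end{proof}

\section{The fan of signed dimension vectors}

\begin{theorem}\label{th:fan}
Let $\Gamma$ be a polygonal quiver.
\begin{itemize}
\item[(a)] A rigid decorated representation is determined up to isomorphism by its signed dimension vector.
\item[(b)] The signed dimension vectors of the compatible sets span the cones of a simplicial fan $\Delta_\Gamma$ in $\RR^I$.
\item[(c)] If $\Gamma$ is of finite type, then $\Delta_\Gamma$ is complete.
\item[(d)] The fan $\Delta_\Gamma$ is smooth if and only if $\Gamma$ is acyclic.
\end{itemize}
\end{theorem}

\begin{proof}
(a) The signed dimension vector of a rigid $(M,V)$ determines $V$ and $d=\dimv M$. Passing to the support of $M$, we may assume that $d>0$. By Lemmas~\ref{le:restrict} and~\ref{le:phi} and Proposition~\ref{pr:bij}, the vector $d$ determines $\theta(M|_B)$, and hence $\rho(M|_B)$, for each block $B$. So it determines $\theta(M)$, and (F1) applies.

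(b) A linear dependence within a compatible set would give two non-isomorphic rigid objects with the same signed dimension vector. So would a rational point lying in two cones but not in their common face.

(c) By (F3) and (b), sending weights to signed dimension vectors extends to an injective, continuous, positively homogeneous map $\RR^I\to\RR^I$. Its image is closed, and it is open by invariance of domain.

(d) For acyclic $\Gamma$, the argument with tilting modules in \cite[Section 3]{MRZ} applies. Otherwise $\Gamma$ has a cell, of some length $k\ge3$. The indecomposable injective modules over the algebra of this cell are compatible. Their dimension vectors have one entry $0$ and $k-1$ entries $1$, so they span a sublattice of index $k-1$ in $\ZZ^k$.
\end{proof}

For cluster categories, the agreement of denominator and dimension vectors is governed by the endomorphism rings of the initial objects \cite{BMR2}. Corollary~\ref{cor:cycles} plays the same role here.

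\begin{corollary}\label{cor:den}
For a polygonal initial quiver, the denominator vector of a cluster monomial is the signed dimension vector of its decorated representation. Different cluster monomials have different denominator vectors.
\end{corollary}

\begin{proof}
By Theorem~\ref{th:fan}(a) and (F2), only the first claim needs proof. We show that the maximum of $\delta_i(\dimv N)$ over the submodules $N\subset M$ is $\dim\ker\gamma_i(M)$. It is clearly no larger.

Put $X=\operatorname{rad}P_i$. The standard projective presentations of the simple left and right modules at $i$ show that $\Hom(X,N)=\ker\gamma_i(N)$, and that the image of $\gamma_i(P_i)$ is the kernel of $\bigoplus_{j\to i}(P_i)_j\to(P_i)_i$. The latter map is zero by Corollary~\ref{cor:cycles}. So $\gamma_i$ is surjective on $X$, and hence on the sum $N$ of the images of all maps $X\to M$. For this $N$ we get $\delta_i(\dimv N)=\dim\Hom(X,N)=\dim\ker\gamma_i(M)$.

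The maximizing submodules are closed under sums, so the largest one is the only point of its variety $\mathrm{Gr}_e(M)$. There is no cancellation in (F2). Therefore the least exponent of $x_i$ is $\dim V_i-\theta_i(M)-\dim\ker\gamma_i(M)=\dim V_i-\dim M_i$.
\end{proof}

\begin{example}\label{ex:three}
Take an arrow $a\to b$ and three paths $b\to e_{s1}\to e_{s2}\to e_{s3}\to a$, for $s=1,2,3$. Let $W$ be the sum of the three cycles. All chordless cycles are oriented, but three of them share an arrow. Listing paths shows that $\bigoplus_{s,j}P_{e_{sj}}$ and $(P_a\oplus P_b)^3$ both have dimensions $9,6,6,6,3$ at $a,b,e_{s1},e_{s2},e_{s3}$. The quiver with potential is isomorphic to its opposite, so there are also two non-isomorphic injective modules with the same dimension vector. They are rigid, so Theorem~\ref{th:fan}(a) fails.
\end{example}

\section{An application to polytopal realizations}

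From now on $\Gamma$ is of finite type. Consider functions that are linear on each cone of a fan with convex support. We call such a function \emph{strictly convex} if it is so across each wall between two maximal cones. It is then convex, and its domains of linearity are the maximal cones. A complete fan is polytopal if and only if it carries such a function. We call a block $B$ \emph{regular} if the part of $\Delta_B$ in the positive orthant carries one.

\begin{proposition}\label{pr:blocks}
The fan $\Delta_\Gamma$ is polytopal if and only if all blocks of $\Gamma$ are regular.
\end{proposition}

\begin{proof}
The positive part of $\Delta_B$ is the restriction of $\Delta_\Gamma$ to a face of the positive orthant. This proves necessity.

Conversely, choose strictly convex functions $H_B$, and put $H_0(d)=\sum_BH_B(d|_B)$ for $d\ge0$. This function is convex, and it is linear on cones by Lemma~\ref{le:restrict}. Suppose that it is linear near a general point of a wall. Then so is each summand, and a neighborhood of the point projects into a single maximal cone of each $\Delta_B$. By Lemma~\ref{le:restrict}, the map $d\mapsto\theta$ is linear on this neighborhood. Let $H_1$ be the pullback, under this map, of a strictly convex function on the fan of weights, which exists by (F3). Then $H_1$ is strictly convex across the wall. So $H=H_0+\varepsilon H_1$ is strictly convex on the orthant for small $\varepsilon>0$.

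Finally, consider $H([d]_+)+\Omega\sum_i[-d_i]_+$ on $\RR^I$. It is linear on cones, and strictly convex across the walls not contained in a coordinate hyperplane. For large $\Omega$ it is strictly convex across the other walls too.
\end{proof}

A \emph{crown} is an oriented cycle of length $k\ge3$ with an oriented triangle attached to each of some of its arrows. A vertex of the cycle is \emph{pinched} if both arrows of the cycle at this vertex carry triangles. The description of the quivers of types $A$ and $D$ by triangulations \cite{FST} shows that all their blocks are crowns.

\begin{theorem}\label{th:crown}
Consider a crown with a cycle of length $k$ and with $\pi$ pinched vertices.
\begin{itemize}
\item[(a)] If $\pi\le4$, it is regular.
\item[(b)] If $\pi=k\ge8$, it is not regular.
\item[(c)] If $\pi\ge5$ and $k\ge60$, it is not regular.
\end{itemize}
\end{theorem}

Before proving this, we note a consequence.

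\begin{corollary}
If $\Gamma$ is of type $D_n$ with $n\le9$, then $\Delta_\Gamma$ is polytopal. For every $n\ge16$, there is a quiver of type $D_n$ whose fan of denominator vectors is not polytopal.
\end{corollary}

\begin{proof}
A crown with $\pi\ge5$ has at least ten vertices. The crown with $\pi=k=8$ is of type $D_{16}$, and attaching a path to the outer vertex of one triangle gives type $D_n$ for any $n>16$.
\end{proof}

\subsection{The rays of a crown}

Take a once-punctured disc with $k$ marked \emph{base points} on its boundary. For each triangle of the crown, mark a \emph{tip} between the corresponding base points. The crown is the quiver of the triangulation $T$ formed by the plain radii at the base points and the arcs cutting off the tips. Clusters correspond to tagged triangulations, and denominator vectors are intersection numbers with $T$ \cite[Theorems 7.11 and 8.6]{FST}.

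Let $\alpha_p$ be the basis vector of the arc of $T$ belonging to a marked point $p$, and let $\one$ be the sum of the $\alpha_p$ over the base points. Put
\[
(t_p,u_p)=(0,-\alpha_p)\ \text{ for a base point},\qquad (t_p,u_p)=(1,\alpha_p)\ \text{ for a tip}.
\]
Let $(p,q)$ be the curve following the boundary counterclockwise from $p$ to $q$; we allow $p=q$ only for tips. Let $J(p,q)$ be the set of base points strictly between $p$ and $q$, and put
\[
[p,q]=t_p\alpha_p+t_q\alpha_q+\sum_{j\in J(p,q)}\alpha_j,\qquad \omega(p,q)=k-1+t_p+t_q-|J(p,q)|.
\]
For $x$ strictly between $p$ and $q$, we have
\begin{equation}\label{eq:split}
[p,x]+[x,q]=[p,q]+(1+t_x)u_x .
\end{equation}

We call $(p,q)$ \emph{proper} if $J(p,q)\ne\emptyset$, and \emph{short} if it is a boundary segment ending at a tip. In all other cases $[p,q]=0$. The positive rays are $[p,q]$ for the proper arcs with $p\ne q$, the vectors $\one+u_p$ for the notched radii, and $\alpha_p$ for the plain radii at tips. A loop $(p,p)$ stands for the two radii at $p$, whose vectors add up to $[p,p]$. For a pinched vertex $x$, let $Z_x$ be the arc joining the two tips next to $x$. Then $\omega(Z_x)=k$, and $1\le\omega\le k-1$ on all other proper curves.

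Let $h$ be linear on each positive cone. The notched radii form a cluster, so after subtracting a linear function we may assume that $h$ vanishes on them. For a proper curve we write $h(p,q)=h([p,q])$; for the other curves we put $h(p,q)=0$.

Let $S$ be a set of at least two marked points. Its \emph{gaps} are the curves between consecutive points of $S$. The proper gaps and the notched radii at $S$ are compatible. Let $\ell$ be a linear function agreeing with $h$ on them, and put $\vartheta_S=-\ell(\one)$. Then $\ell$ takes the value $\vartheta_S$ on $u_p$ for $p\in S$, and on each short gap. The vectors of all gaps add up to $\one+\sum_{p\in S}(1+t_p)u_p$. Applying $\ell$ gives
\begin{equation}\label{eq:theta}
\vartheta_S=\frac1{N_S}\sum_Gh(G),\qquad N_S=k-1+\sum_G\bigl(\omega(G)-k+1\bigr),
\end{equation}
where $G$ runs over the proper gaps. If there are any, they cut $S$ into segments. Each segment contributes to $N_S+1$ the number of its base points, plus $t_p$ for its first point and $t_q$ for its last. In particular, $N_S\ge1$.

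Let $p,x,q$ be consecutive in $S$, with $(p,q)$ proper. Let $c$ be $1+t_x$ minus the number of short curves among $(p,x)$ and $(x,q)$. By \eqref{eq:split}, the inequality $h(p,q)>\ell([p,q])$ reads
\begin{equation}\label{eq:R}
h(p,q)>h(p,x)+h(x,q)-c\,\vartheta_S .
\end{equation}
We have $c=-1$ exactly when $(p,q)=Z_x$, and then \eqref{eq:R} becomes
\begin{equation}\label{eq:R1}
h(Z_x)>\vartheta_S .
\end{equation}
Otherwise $c\in\{0,1,2\}$. Let $S_0$ consist of $x$ and all marked points not strictly between $p$ and $q$. Then $N_{S_0}=\omega+c$, where $\omega=\omega(p,q)$, and \eqref{eq:R} for $S_0$ becomes
\begin{equation}\label{eq:R2}
h(p,q)>\frac{\omega}{\omega+c}\bigl(h(p,x)+h(x,q)\bigr).
\end{equation}

\subsection{Proof of Theorem~\ref{th:crown}(b) and (c)}

Suppose that $h$ is strictly convex. Then it exceeds each of its linear pieces outside the corresponding cone. So $h$ is positive on proper curves, and \eqref{eq:R} always holds, because $(p,q)$ crosses the radius at $x$. Choose a pinched vertex $x$ for which $z=h(Z_x)>0$ is minimal.

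(b) Let $z_a$ be the minimum of $h$ on the arcs joining two tips and enclosing $a$ base points. Then $z_1=z$, and splitting at a tip in \eqref{eq:R2} gives
\[
z_{a+b}\ge\frac{k-a-b+1}{k-a-b+3}\,(z_a+z_b).
\]
For $k\ge8$, we obtain
\[
z_2\ge\tfrac79\cdot2z=\tfrac{14}9z,\qquad z_3\ge\tfrac34(z+z_2)\ge\tfrac{23}{12}z,\qquad z_4\ge\tfrac57\cdot2z_2\ge\tfrac{20}9z,
\]
and inductively $z_a\ge\frac23(z_{a-1}+z)\ge2z$ for $5\le a\le k-3$. Let $S$ consist of $x$, the two tips next to it, and a third tip, chosen so that the proper gaps enclose $4$ and $k-5$ base points. Then $N_S=4$, and \eqref{eq:R1} gives $4z>z_4+z_{k-5}$. The right side is at least $\frac{149}{36}z$ for $k=8$, and at least $4z$ for $k\ge9$. This is a contradiction.

(c) Choose four further pinched vertices. Choose a base point $y$, different from these four, whose position counted from $x$ differs from $k/2$ by at most $5/2$. Let $S$ consist of $x$, the two tips next to it, and $y$. Then $N_S=3$. Each of the two proper gaps encloses at most $(k+3)/2$ base points. So all arcs inside them have $\omega\ge(k-5)/2$, and the factor in \eqref{eq:R2} is at least $(k-5)/(k-1)\ge55/59$.

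Two rounds of splitting at tips separate the four chosen vertices from each other, and two more rounds cut out their arcs $Z$. Hence \eqref{eq:R1} gives $3z>4(55/59)^4z$. This is a contradiction, since $(55/59)^4>3/4$. \qed

\subsection{Proof of Theorem~\ref{th:crown}(a)}

A positive cluster contains no arc of $T$. Its radii are all notched, or all plain, or they are the two radii at one tip. So the flips between positive clusters, and the conditions for strict convexity across the corresponding walls, are as follows.

\begin{itemize}
\item[(i)] Let $S$ be the set of endpoints of the notched radii. The one at $x$ is replaced by $(p,q)$, or by the plain radius at $p$ if $p=q$. The condition is \eqref{eq:R}.
\item[(ii)] The same flip occurs with plain and notched interchanged, where $p,x,q$ are tips. By \eqref{eq:split}, the condition is
\[
h(p,q)+2h(x,x)>h(p,x)+h(x,q).
\]
\item[(iii)] The diagonals of a quadrilateral $p,p',q,q'$ are exchanged, where the outer side $(p,q')$ may be a loop and $(p',q)$ is not short. We have $[p,q]+[p',q']=[p,q']+[p',q]$, so the condition is
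\[
h(p,q)+h(p',q')>h(p,q')+h(p',q).
\]
\item[(iv)] As in (iii), but $(p',q)$ is short. By symmetry, let $p'$ be the tip. Then $[p',q]=[p,p']-[p,q]$, and the condition is
\[
2h(p,q)+h(p',q')>h(p,q')+h(p,p').
\]
\end{itemize}

We take $h=h_0+\varepsilon h_1+\varepsilon^2h_2$ with $\varepsilon>0$ small; perturbations of this kind are used in \cite{CSZ}. On proper curves, let $h_2(p,q)$ be the square root of the number of marked points strictly between $p$ and $q$. It satisfies (iii) and (iv), by strict concavity and subadditivity of the square root. Let $h_1(p,q)=|J(p,q)|$. It gives equality in (iii) and (iv), and it satisfies (ii). It also satisfies \eqref{eq:R} for $c\ge0$: if $x$ is a base point, then $x\in J(p,q)$, and if $x$ is a tip, then $c\,\vartheta_S>0$. So it suffices to find $h_0$ satisfying \eqref{eq:R1} strictly and all other conditions weakly.

Let $\psi$ be the least concave function on $\{1,\dots,k-1\}$ with $\psi(\omega)\ge\omega/(\omega+1)$ and $\psi(k-1)=1$. Put $\psi(k)=2-\psi(k-2)$. Then $\psi$ is increasing. It equals $\omega/(\omega+1)$ up to some $\omega_0\le k-2$, and is affine from $\omega_0$ to $k$. Moreover,
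\begin{equation}\label{eq:psi}
\psi(1)=\tfrac12,\qquad 1<\psi(k)\le\frac k{k-1},\qquad \frac{\pi-1}2\,\psi(2)<\psi(k).
\end{equation}
For the last inequality, note that $(\psi(2),\psi(k))$ is $(1,\frac32)$ for $k=3$ and $(\frac34,\frac54)$ for $k=4$, while $\psi(2)=\frac23$ for $k\ge5$. Let $s(p,q)$ be the number of pinched vertices in $J(p,q)$, and define
\[
h_0(p,q)=s(p,q)\,\psi(\omega(p,q)).
\]

\emph{Condition \eqref{eq:R1}.} Let $S$ contain a pinched vertex and the two tips next to it. We must show that $\vartheta_S<\psi(k)$. The gaps enclose at most $\pi-1\le3$ pinched vertices in all, so this is clear if there is no proper gap or if $N_S\ge4$. The segment containing the three given points contributes at least $3$ to $N_S+1$, which leaves two cases. If there is exactly one proper gap $G$, then $N_S=\omega(G)\ge2$. As $\psi(\omega)/\omega$ is nonincreasing, we get $\vartheta_S\le(\pi-1)\psi(2)/2<\psi(k)$. Otherwise $N_S=3$, and there are two proper gaps meeting at a base point. Then $\psi\le1$ on both, and $\vartheta_S\le1$.

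\emph{Condition \eqref{eq:R} with $c\ge0$.} We first check the weak form of \eqref{eq:R2}, using $s(p,q)\ge s(p,x)+s(x,q)$. If $c=0$, one of the two gaps at $x$ is short, and the other has the same $\omega$ as $(p,q)$. If $c\ge1$ and neither gap is an arc $Z$, we use $\psi(\omega)\ge\omega/(\omega+1)$. If one gap is an arc $Z$, then either $\omega=k-1$, or $\omega\le k-2$ and $c=2$. In both cases $\psi(\omega)\ge\psi(k)\,\omega/(\omega+c)$ by \eqref{eq:psi}.

It remains to see that $\vartheta_S\ge\vartheta_{S_0}$. Consider a further proper gap of $S$ in \eqref{eq:theta}. Unless it is an arc $Z_y$, it neither decreases the numerator nor increases the denominator. A gap $Z_y$ adds $\psi(k)$ to the numerator and $1$ to the denominator. In that case $S_0$ contains $y$ and its two tips, so $\vartheta_{S_0}<\psi(k)$ by the previous step.

\emph{Condition \textup{(ii)}.} With $s=s(p,q)$, the left side is at least $s/2+\pi\ge3s/2$, and the right side is at most $s\psi(k)\le3s/2$.

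\emph{Condition \textup{(iii)}.} Moving an endpoint of a curve outwards weakly increases $s$ and weakly decreases $\omega$, by amounts independent of the other endpoint. The weak inequality follows because $\psi$ is increasing and concave.

\emph{Condition \textup{(iv)}.} Put $\omega=\omega(p,q)$ and $\omega'=\omega(p,q')$, so that $\omega(p,p')=\omega+1$ and $\omega'\le\omega$. The left side minus the right side is
\[
s(p,q)\bigl(2\psi(\omega)-\psi(\omega+1)-\psi(\omega')\bigr)+s(p',q')\bigl(\psi(\omega(p',q'))-\psi(\omega')\bigr).
\]
Both terms are nonnegative if $\omega'<\omega$. If $\omega'=\omega$, then $(p',q')=Z_q$, and we need
\[
s(p,q)\bigl(\psi(\omega+1)-\psi(\omega)\bigr)\le\psi(k)-\psi(\omega).
\]
For $\omega\ge\omega_0$, this holds because $s(p,q)\le|J(p,q)|\le k-\omega$. For $\omega<\omega_0$, we use $s(p,q)\le3$: the left side is at most $3/((\omega+1)(\omega+2))\le1-\psi(\omega)$. This completes the proof. \qed

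\medskip
The blocks not covered by Theorem~\ref{th:crown} are the crowns with $\pi\ge5$ and $k<60$ other than those in (b), and the blocks of types $E_6$, $E_7$, $E_8$ that are not crowns. There are finitely many, and the regularity of each is a finite linear program. We have not decided them. In particular, we do not know whether $16$ is the least rank in which polytopality fails.

\end{document}
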